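\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the Hajnal diameter criterion for
synchronization of networks with time-varying couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Atay, and Jost showed that a discrete-time network with
time-varying couplings synchronizes, locally and uniformly in the
initial time, if the Hajnal diameter of its Jacobian sequence is less
than one on the synchronized attractor. We give a short,
self-contained proof of this theorem. No trapping neighborhood or
invariant tube is constructed. Instead, an orbit is compared with one
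synchronized orbit, started at the last sufficiently early time at
which the differences between the units were small. The resulting
inequality gives uniform stability, uniform attraction, and exponential
synchronization together. The Jacobian matrices may be singular, so
the result applies directly to coupled map lattices with critical points.
\end{abstract}

\section{Introduction}

A network of coupled maps synchronizes when the states of its units
approach one another, while their common motion may remain chaotic.
If the couplings change in time, a network of $m\ge2$ units takes the form
\begin{equation}\label{sys}
x(t+1)=F_t(x(t)),\qquad t\in\mathbb Z^+=\{0,1,2,\dots\},
\end{equation}
where $x=[x^1,\dots,x^m]^\top\in\mathbb R^m$ and each
$F_t:\mathbb R^m\to\mathbb R^m$ is $C^1$. The main theorem of Lu, Atay,
and Jost \cite[Theorem 3.1]{LAJ} (Theorem 1 in the arXiv version)
deduces local synchronization of (\ref{sys}) from a condition on
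products of Jacobian matrices. Our purpose is to simplify its proof.

Let $e=[1,\dots,1]^\top$. The first hypothesis makes the diagonal
$\mathcal S=\mathbb Re$ invariant and controls the dependence on time.

\medskip
{\em $\bf H_1$. For some $C^1$ map $f:\mathbb R\to\mathbb R$ we have
$F_t(se)=f(s)e$ for all $s$ and $t$. The families $\{F_t\}_t$ and
$\{DF_t\}_t$ are equicontinuous on every compact set.}
\medskip

The second concerns the motion on the diagonal. We write $f^{(n)}$
for the $n$th iterate of $f$.

\medskip
{\em $\bf H_2$. There are a nonempty compact set $A\subset\mathbb R$ with
$f(A)\subset A$ and a neighborhood $U$ of $A$ such that
$\sup_{s\in U}\dist(f^{(n)}(s),A)\to0$ as $n\to\infty$.}
\medskip

In \cite{LAJ} it is also assumed that the $DF_t$ are nonsingular, that
$A$ is Lyapunov stable, and that $A$ is the $\omega$-limit set of one of
its points. These assumptions will not be used. The third hypothesis,
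$\bf H_3$, is the condition on the Hajnal diameter and is stated in
Section 3. The conclusion is that
\[
\mathcal A=A^m\cap\mathcal S=\{se:\ s\in A\}
\]
is uniformly asymptotically stable in $\mathbb R^m$.

The difficulty is a circularity. Differences between the units
contract only while the orbit is near $\mathcal A$, and the orbit is
kept near $\mathcal A$ only while those differences are small. In
addition, the time needed for contraction depends on the point of $A$.

The proof in \cite{LAJ} adapts an argument of Ashwin, Buescu, and
Stewart \cite[Theorem 2.12]{ABS} for autonomous systems, and Yi, Lu, and
Chen \cite{YLC} follow the same scheme for differential equations.
We know of no other proof of the theorem. The scheme breaks the circle
by building a region to which orbits return. After choosing finitely
many contraction times, one takes a trapping neighborhood of $A$ from
\cite{Mil}, finds a margin by which it is mapped into itself at those
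times, and thickens it to a tube. The tube is chosen so thin that the
margin absorbs the nonlinear error and that products of mean value
matrices still contract. The argument is then restarted at each return.

In the proof below, the contraction of differences and the attraction
to $A$ need not take place over the same interval of time, and so no
such region is required. Call a time \emph{good} if the differences
have decayed at the desired rate up to that time. Near $\mathcal A$,
good times have bounded gaps. To estimate the state at time $k$, we go
back to the last good time not later than $k-L$ and follow a
synchronized orbit from there. The parameter $L$ is free. Taking $L=0$
gives synchronization, and taking $L$ large gives stability and
attraction.

Several ingredients are familiar. The finite cover in Lemma
\ref{lem:drop} is the one step that we keep from \cite{LAJ}, and it goes
back at least to Fenichel's uniformity lemma \cite{Fen}. Functions that
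decrease only along a sequence of times appear in the stability
criterion of Aeyels and Peuteman \cite{AP}. Passing from stability
inside an invariant set to stability in the whole space is the subject
of the reduction principles of Seibert and Florio \cite{SF}, see also
\cite{EM}, and comparison with an orbit of the restricted system over a
bounded interval is a standard device for that purpose. No result from
these works is assumed here.

Section 2 fixes the notation and records two consequences of the mean
value theorem. Section 3 contains the theorem and its proof. Section 4
recovers the criteria of \cite{LAJ} for coupled map lattices, and
Section 5 concludes. A routine regularity lemma is checked in the
Appendix.

\section{Preliminaries}

\subsection{Definitions}

We use the norm $\|x\|=\max_i|x^i|$ and the matrix norm it induces.

\begin{definition}
The Hajnal diameter of a matrix $B$ with rows $b_1,\dots,b_m$ is
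$\diam(B)=\max_{i,j}\|b_i-b_j\|_1$. In particular,
$\diam(x)=\max_{i,j}|x^i-x^j|$ for a column vector $x$.
\end{definition}

Let $R(x)=\min_{s\in A}\|x-se\|$ be the distance from $x$ to
$\mathcal A$. Thus $R(x)\le\eta$ means that all components of $x$ lie
within $\eta$ of one point of $A$. For every $s\in\mathbb R$,
\begin{equation}\label{basic}
\|x-x^1e\|\le\diam(x)\le2\|x-se\|,\qquad
R(x^1e)=\dist(x^1,A)\le R(x).
\end{equation}

The solution maps of (\ref{sys}) are
$\Phi_{t,n}=F_{t+n-1}\circ\cdots\circ F_t$, with $\Phi_{t,0}$ the
identity. By $\bf H_1$ and the chain rule,
\[
\Phi_{t,n}(se)=f^{(n)}(s)e,\qquad
D\Phi_{t,n}(se)=DF_{t+n-1}(f^{(n-1)}(s)e)\cdots DF_t(se).
\]

\begin{definition}[\cite{LAJ}]
The Hajnal diameter of the Jacobian sequence at $s\in A$ is
\[
\diam(\mathcal D,s)=\limsup_{n\to\infty}\ \sup_{t\ge0}\
\bigl\{\diam\bigl(D\Phi_{t,n}(se)\bigr)\bigr\}^{1/n}.
\]
We put $\rho=\sup_{s\in A}\diam(\mathcal D,s)$.
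\end{definition}

Because of the $n$th root, any other norm on the rows gives the same
value.

\subsection{Mean value estimates}

Throughout this subsection $\bf H_1$ and $\bf H_2$ are in force.

\begin{lemma}\label{lem:reg}
For each fixed $n$, the family $\{D\Phi_{t,n}\}_t$ is uniformly bounded
and equicontinuous on every compact set.
\end{lemma}

This is essentially the chain rule; the details are in the Appendix.

By Lemma \ref{lem:reg}, the maps $\Phi_{t,l}$ with $t\ge0$ and $l\le n$
have a common Lipschitz constant $K_n\ge1$ on a cube containing
$\{R\le1\}$. Comparing $x$ first with $x^1e$ and then with a nearest
point of $\mathcal A$, we get, for $R(x)\le1$ and $0\le l\le n$,
\begin{align}
\|\Phi_{t,l}(x)-f^{(l)}(x^1)e\|&\le K_n\diam(x),\label{lip1}\\
R(\Phi_{t,l}(x))&\le K_nR(x).\label{lip2}
\end{align}

\begin{lemma}\label{lem:drop}
For every $d>\rho$ there are $r>0$ and an integer $N$ with the following
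property. Whenever $R(x)\le r$ and $t\ge0$, some $n\in\{1,\dots,N\}$
satisfies
\[
\diam(\Phi_{t,n}(x))\le d^n\diam(x).
\]
\end{lemma}

{\em Proof.} Given $s\in A$, choose $n=n(s)\ge1$ with
$\sup_t\diam(D\Phi_{t,n}(se))<d^n$. By Lemma \ref{lem:reg}, we have
$\diam(D\Phi_{t,n})\le d^n$ for all $t$ on some open cube $Q_s$ centered
at $se$. If $x\in Q_s$, then also $x^1e\in Q_s$. The scalar function
$g=\Phi^i_{t,n}-\Phi^j_{t,n}$ vanishes at $x^1e$, and its gradient is the
difference of two rows of $D\Phi_{t,n}$. The mean value theorem therefore
gives
\[
|g(x)|\le d^n\|x-x^1e\|\le d^n\diam(x).
\]
Finitely many of the cubes $Q_s$ cover the compact set $\mathcal A$, and
hence cover $\{R\le r\}$ for some $r>0$. Let $N$ be the largest of the
corresponding $n(s)$. \qed

\section{Synchronization analysis of the general system}

The remaining hypothesis is the following.

\medskip
{\em $\bf H_3$. $\rho=\sup_{s\in A}\diam(\mathcal D,s)<1$.}
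\medskip

For a solution of (\ref{sys}) starting at time $t_0$, write
$x_k=x(t_0+k)$.

\begin{theorem}\label{main}
Under $\bf H_1$--$\bf H_3$, the set $\mathcal A$ is uniformly
asymptotically stable for (\ref{sys}), and the system is uniformly
locally completely synchronized. Precisely, there is $\eta>0$ such that
the following hold, with all constants independent of $t_0$.
\begin{enumerate}
\item[\rm(a)] For every $\epsilon>0$ there is $\delta>0$ such that
$R(x_0)\le\delta$ implies $R(x_k)\le\epsilon$ for all $k\ge0$.
\item[\rm(b)] $R(x_k)\to0$ as $k\to\infty$, uniformly over $t_0\ge0$ and
$R(x_0)\le\eta$.
\item[\rm(c)] For every $d\in(\rho,1)$ there is $C$ such that
$R(x_0)\le\eta$ implies
\[
\diam(x_k)\le Cd^k\diam(x_0)\qquad\text{for all }k\ge0.
\]
\end{enumerate}
\end{theorem}

{\em Proof.} Fix $d\in(\rho,1)$ and take $r$ and $N$ from Lemma
\ref{lem:drop}. By $\bf H_2$ we may decrease $r$ so that $r\le1$ and
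\[
a_L:=\sup\{\dist(f^{(n)}(s),A):\ n\ge L,\ \dist(s,A)\le r\}\to0
\qquad(L\to\infty).
\]
Put $C_L=K_{L+N}\,d^{-L-N}$. Call $j\ge0$ \emph{good} if
$\diam(x_j)\le d^j\diam(x_0)$. In particular, $0$ is good.

Let $0\le L\le k$, and suppose that
\begin{equation}\label{near}
R(x_0),\dots,R(x_{k-L})\le r.
\end{equation}
Let $j$ be the last good time in $[0,k-L]$. Lemma \ref{lem:drop}, applied
to $x_j$, produces a good time in $(j,j+N]$, and this time must exceed
$k-L$. Hence $L\le k-j<L+N$. For $s=f^{(k-j)}(x_j^1)$, the definition of
$a_L$ and (\ref{lip1}) now give
\begin{equation}\label{key}
\dist(s,A)\le a_L,\qquad
\|x_k-se\|\le K_{L+N}\,d^j\diam(x_0)\le C_Ld^k\diam(x_0).
\end{equation}
Since $\diam(x_0)\le2R(x_0)$, it follows that
\begin{equation}\label{dist}
R(x_k)\le a_L+2C_Ld^kR(x_0).
\end{equation}

(a) We may assume $\epsilon\le r$. Choose $L\ge1$ with
$a_L\le\epsilon/2$, and let $\delta=\epsilon/(4C_L)$. If
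$R(x_0)\le\delta$, then $R(x_k)\le\epsilon$ for $k<L$ by (\ref{lip2}).
For $k\ge L$ the same bound follows by induction on $k$, because the
earlier bounds give (\ref{near}) and therefore (\ref{dist}).

(b) Let $\eta$ be the $\delta$ obtained for $\epsilon=r$. If
$R(x_0)\le\eta$, then (\ref{near}) holds for all $k\ge L\ge0$. In
(\ref{dist}), let first $k\to\infty$ and then $L\to\infty$.

(c) For the chosen $d$, take $L=0$ in (\ref{key}) and use (\ref{basic}).
This gives (c) with $C=2C_0$. For any other $d'\in(\rho,1)$, the same
argument gives the estimate on some set $\{R\le\eta'\}$. By (b), all
orbits from $\{R\le\eta\}$ lie in that set at a common time $k=T$, and up
to that time $\diam(x_k)\le2C_0\diam(x_0)$. So the estimate for $d'$
extends to $\{R\le\eta\}$ with a larger constant. \qed

{\sc Remark 1.} On $\mathcal A$ the system acts as $f$ acts on $A$. Hence
$\mathcal A$ is forward invariant, and if $A$ is the $\omega$-limit set
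of $s^*\in A$, then $\mathcal A$ is the $\omega$-limit set of $s^*e$.
Together with (a) and (b), these are all the properties required of an
attractor in \cite{LAJ}. Statement (c) implies the uniform
synchronization defined there.

\medskip
{\sc Remark 2.} The range of rates in (c) cannot be enlarged in general.
Suppose that the estimate holds for some $d>0$. Put $x_0=se+hv$ with
$s\in A$ and $\|v\|\le1$, divide by $h$, and let $h\downarrow0$. This
gives $\diam(D\Phi_{t_0,k}(se))\le2Cd^k$, so $d\ge\rho$. (For flows, an
equivalence of this kind is studied in \cite{AJP}.) The endpoint
$d=\rho$ can fail. For
\[
F_t(x)=\tfrac14\,[\,2x^1,\ x^1+x^2,\ x^2+x^3\,]^\top,\qquad A=\{0\},
\]
we have $\rho=1/4$, while $x_k=h4^{-k}[0,1,k]^\top$ is a solution. The
rate $O(\rho^k)$ mentioned at the end of the proof in \cite{LAJ} is
therefore to be understood in the sense of (c).

\section{Coupled map lattices with time-varying topologies}

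For completeness we derive the two lattice criteria of \cite{LAJ}.
Nothing in this section is needed for Theorem \ref{main}. Let $f$ be
$C^1$, let $\mathcal G=\{G(t)\}$ be a sequence of stochastic matrices,
and consider
\begin{equation}\label{cml}
x^i(t+1)=\sum_{j=1}^mG_{ij}(t)f(x^j(t)),\qquad i=1,\dots,m.
\end{equation}
With $P(t,n)=G(t+n-1)\cdots G(t)$, define
\begin{align*}
\diam(\mathcal G)&=\limsup_{n\to\infty}\ \sup_{t\ge0}\
\{\diam(P(t,n))\}^{1/n},\\
\mu&=\sup_{s\in A}\ \limsup_{n\to\infty}\frac1n\log|(f^{(n)})'(s)|.
\end{align*}

\begin{corollary}[{\cite[Theorem 4.1]{LAJ}}]
If $f$ satisfies $\bf H_2$ and $\diam(\mathcal G)\exp(\mu)<1$, then the
conclusions of Theorem \ref{main} hold for (\ref{cml}).
\end{corollary}

{\em Proof.} Since $G(t)e=e$ and $\|G(t)\|=1$, hypothesis $\bf H_1$
holds. Moreover, $D\Phi_{t,n}(se)=(f^{(n)})'(s)P(t,n)$, so
$\rho\le\diam(\mathcal G)\exp(\mu)$. \qed

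Here $f$ may have critical points and $G(t)$ may be singular.

Let $\Gamma(t)$ be the graph on $\{1,\dots,m\}$ with an edge from $j$ to
$i$ when $G_{ij}(t)>0$. A graph has a spanning tree if some vertex, a
root, reaches every vertex along directed paths. We assume:

\medskip
{\em $\bf H_4$. For some $\gamma>0$, all diagonal entries and all nonzero
entries of every $G(t)$ are at least $\gamma$.}

\begin{theorem}[{\cite[Theorem 4.2]{LAJ}}]\label{graph}
Under $\bf H_4$, these three conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\diam(\mathcal G)<1$;
\item[\rm(ii)] for some $T\ge1$, the union of any $T$ consecutive graphs
$\Gamma(t)$ has a spanning tree;
\item[\rm(iii)] $\sup_t\diam(P(t,n))\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The argument is the usual one from the theory of stochastic products and
consensus \cite{Haj,Wol,Mor}, and we claim no novelty for it.

\medskip
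{\em Proof.} Call a set of vertices \emph{closed} if no edge enters it
from outside. A graph has a spanning tree exactly when any two nonempty
closed sets meet. Indeed, a root lies in every nonempty closed set.
Conversely, if any two such sets meet, a minimal one is contained in all
of them. It is then contained in the set of vertices that reach any
given vertex, so its elements are roots.

That (i) implies (iii) is immediate. Assume (iii), and choose $T\ge1$
with $\diam(P(t,T))<2$ for all $t$. If $I$ is closed in
$\Gamma(t)\cup\dots\cup\Gamma(t+T-1)$, then the rows of $P(t,T)$ indexed
by $I$ are supported in $I$. Two disjoint nonempty closed sets would thus
force $\diam(P(t,T))=2$. This proves (ii).

Assume (ii), put $n=(m-1)T$, and fix $i\ne j$. Build $P(t,n)$ from the
identity by multiplying on the right by $G(t+n-1),\dots,G(t)$, in $m-1$
blocks of $T$ factors. The supports of rows $i$ and $j$ never shrink,
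because the diagonal entries are positive. If they are disjoint before a
block, one of them is not closed in the union graph of that block, and so
it grows. Were they disjoint at the end, they would together contain at
least $m+1$ vertices. Hence they meet. Nonzero entries of $P(t,n)$ are at
least $\gamma^n$, so $\diam(P(t,n))\le2(1-\gamma^n)$.

For a stochastic matrix $P$ we have
$\diam(Pv)\le\frac12\diam(P)\diam(v)$, as one sees by subtracting from
each component of $v$ the midpoint of the range of $v$. Since
$\diam(B)=\max_{\|v\|\le1}\diam(Bv)$, this gives
$\diam(PB)\le\frac12\diam(P)\diam(B)$. Therefore
$\diam(P(t,k))\le2(1-\gamma^n)^{\lfloor k/n\rfloor}$ for all $t$ and $k$,
and (i) follows. \qed

\section{Conclusion}

The Hajnal diameter criterion rests on two facts. Near the synchronized
attractor, the differences between units contract within a bounded
number of steps. Over a bounded number of steps, an orbit departs from a
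synchronized orbit by at most a constant times those differences.
Applying both facts at the last good time gives (\ref{key}), and
stability, attraction, and the exponential rate of synchronization all
follow from that estimate.

\section*{Appendix}

{\em Proof of Lemma \ref{lem:reg}.} Call a family of functions indexed by
$t$ \emph{regular} if it is uniformly bounded and equicontinuous on every
compact set. On a compact set equicontinuity is uniform, so compositions
and products of regular families are regular.

We first check that $\{F_t\}$ and $\{DF_t\}$ are regular. By $\bf H_1$,
only boundedness is in question. Given $b>0$, choose $h\in(0,1]$ such
that every $F_t$ and every $DF_t$ changes by at most $1$ between points
of $\{\|x\|\le b+1\}$ at distance at most $h$. For $\|x\|\le b$ and
$\|v\|=1$,
\[
hDF_t(x)v=F_t(x+hv)-F_t(x)-\int_0^h[DF_t(x+\theta v)-DF_t(x)]v\,d\theta
\]
has norm at most $1+h$. Thus $\|DF_t\|\le1+1/h$ on $\{\|x\|\le b\}$.
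Since $F_t(0)=f(0)e$, the maps $F_t$ are uniformly bounded there as well.

The identities
\[
\Phi_{t,n+1}=F_{t+n}\circ\Phi_{t,n},\qquad
D\Phi_{t,n+1}=(DF_{t+n}\circ\Phi_{t,n})\,D\Phi_{t,n}
\]
now show, by induction on $n$, that $\{\Phi_{t,n}\}_t$ and
$\{D\Phi_{t,n}\}_t$ are regular. \qed

\end{document}
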